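\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Kreiss operators with one-point spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 47A35, 47B10}
\keywords{Kreiss condition, Esterle's theorem, Katznelson--Tzafriri theorem, quasinilpotent operators, Schatten classes}

\begin{abstract}
By a theorem of Esterle, a power-bounded operator $T$ with $\sigma(T)=\{1\}$ satisfies $\|T^n(I-T)\|\to0$. We show that power-boundedness cannot be replaced by the Kreiss resolvent condition, which settles a question arising from work of Nevanlinna and Zem\'anek. Our counterexample is a compact perturbation of the identity on Hilbert space. Its strong Kreiss constant is arbitrarily close to $1$, and $\|T^n(I-T)^k\|\to\infty$ for every $k$.

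We also locate the point at which the theorem breaks down on Hilbert space. It holds for Kreiss operators whose resolvent grows at most quadratically along the unit circle, and it fails for every larger exponent. For each $p>1$ there are counterexamples with $T-I$ in the Schatten class $\cS_p$, and we determine the optimal growth exponent of $\|T^n(I-T)^k\|$ in that class.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Esterle's theorem}
A basic result on the asymptotics of operator powers, due to Esterle \cite{Est}, says that a power-bounded operator $T$ on a complex Banach space with $\sigma(T)=\{1\}$ satisfies
\begin{equation}\label{E}
\|T^n(I-T)\|\to0\qquad\text{as }n\to\infty .
\end{equation}
Katznelson and Tzafriri \cite{KT} showed that $\sigma(T)\subset\DD\cup\{1\}$ is enough. One often has better access to the resolvent than to the powers, and the usual substitute for power-boundedness is then the following.

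\begin{definition}
We call $T$ a \emph{Kreiss operator} if $\sigma(T)\subset\overline\DD$ and, for some $K\ge1$,
\[
\|(\lambda-T)^{-1}\|\le\frac{K}{|\lambda|-1},\qquad|\lambda|>1 .
\]
The smallest such $K$ is the \emph{Kreiss constant} of $T$.
\end{definition}

The work of Zem\'anek \cite{Zem} and Nevanlinna \cite{Nev97,Nev01} on weakening the hypothesis of Esterle's theorem led to the next question; see also \cite{Leka,MSZ,SZ}.

\begin{question}\label{Q}
Does every Kreiss operator with $\sigma(T)=\{1\}$ satisfy \eqref{E}?
\end{question}

Counterexamples are known when either hypothesis is relaxed. Nevanlinna \cite{Nev97} found a Kreiss operator on a Banach space for which $\sigma(T)\subset\DD\cup\{1\}$ and \eqref{E} fails. Tomilov and Zem\'anek \cite{TZ} used triangular operator matrices to produce Ces\`aro bounded examples. L\'eka \cite{Leka} then obtained a Ces\`aro bounded example on Hilbert space with $\sigma(T)=\{1\}$. Very recently, Arnold \cite[Section 7]{ArnAC} showed that the Katznelson--Tzafriri theorem fails for absolutely Ces\`aro bounded operators on $\ell^1$.

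The standard example satisfying both hypotheses points the other way. If $V$ is the Volterra operator on $L^r(0,1)$ with $r\ne2$, then $I-V$ is a Kreiss operator with spectrum $\{1\}$ that is not power-bounded, and yet it satisfies \eqref{E} \cite{MSZ}. To our knowledge, Question \ref{Q} has remained open even on Banach spaces.

\subsection{A counterexample with small constants}
Our first result answers Question \ref{Q} in the negative on Hilbert space.

\begin{theorem}\label{A}
Let $\eps>0$ and $2\le q<\infty$. There is an operator $T$ on a separable Hilbert space with the following properties.
\begin{itemize}
\item[(i)] $T-I$ is compact and $\sigma(T)=\{1\}$.
\item[(ii)] For all unit vectors $x$, integers $N\ge1$ and $r>0$,
\[
\frac1N\sum_{n=1}^N\|T^nx\|^q\le(1+\eps)^q,\qquad
e^{-r}\sum_{n=0}^\infty\frac{r^n}{n!}\|T^nx\|^q\le(1+\eps)^q .
\]
In particular, the Kreiss, uniform Kreiss, strong Kreiss and absolute Ces\`aro constants of $T$ are all at most $1+\eps$.
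\item[(iii)] $\lim_{n\to\infty}\|T^n(I-T)^k\|=\infty$ for every integer $k\ge0$.
\end{itemize}
\end{theorem}

\noindent The constants named in (ii) are defined in Section \ref{pre}.

The proof is built on an idea of Chalmoukis, Tsikalas and Yakubovich \cite{CTY}. They obtain unbounded powers at Kreiss constant $1+\eps$ from shifts with unipotent matrix weights. The simplest of their shifts can be written as
\begin{equation}\label{tri}
\begin{bmatrix}S&c\,[Y,S]\\0&S\end{bmatrix},\qquad[Y,S]=YS-SY,
\end{equation}
where $S$ is the backward shift and $Y=\operatorname{diag}(-\log j)$. The corner is linear in $c$ in every power. It is bounded on average but unbounded along the powers, so a small $c$ gives a constant close to $1$ without removing the growth. Direct sums of truncations with $c\to0$ appear in \cite[Theorem 5.1]{CTY}.

The spectra of those examples contain the unit circle. We keep the form \eqref{tri}, but take for $S$ a contraction close to $I$ whose truncations have spectrum $\{1\}$. The logarithm, which is a sum of slowly varying cut-offs, is replaced by a sum of terms of a quasicentral approximate unit.

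\subsection{Rates of growth}
Suppose now that $T$ is a Kreiss operator with $\sigma(T)\subset\DD\cup\{1\}$ and that, for some $p>0$,
\begin{equation}\label{R}
\|(e^{it}-T)^{-1}\|\le M|t|^{-1-p},\qquad0<|t|\le\pi .
\end{equation}
Nevanlinna \cite{Nev01} proved that, on any Banach space,
\begin{equation}\label{Nev}
\|T^n(I-T)^k\|=O\big(n^{\frac{p-k}{p+1}}\big),\qquad k=0,1,2,\dots;
\end{equation}
see \cite{ArnRK} for recent extensions. Our second result shows that none of these exponents can be lowered, even on Hilbert space and with one-point spectrum. We write $\cS_p$ for the Schatten class.

\begin{theorem}\label{B}
Let $1<p<\infty$ and $\eps>0$. There is a Hilbert space operator $T$ with $\sigma(T)=\{1\}$ and $T-I\in\cS_p$ that satisfies the uniform Kreiss condition and \eqref{R}, and such that
\[
\limsup_{n\to\infty}\ n^{\eps-\frac{p-k}{p+1}}\,\|T^n(I-T)^k\|=\infty,\qquad k=0,1,2,\dots
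\]
\end{theorem}

The loss of $\eps$ cannot be avoided. Arnold \cite{ArnGap} has shown that Kreiss operators on Hilbert space satisfy $\|T^n\|=O(n^{1-\gamma})$ for some $\gamma>0$. A localized form of that estimate gives the following.

\begin{theorem}\label{C}
Let $T$ be a Kreiss operator on a Hilbert space.
\begin{itemize}
\item[(i)] Assume $\sigma(T)\subset\DD\cup\{1\}$ and \eqref{R}. For each $k\ge0$ there is $\delta>0$, depending only on $k$, $p$ and the Kreiss constant, such that
\[
\|T^n(I-T)^k\|=O\big(n^{\frac{p-k}{p+1}-\delta}\big).
\]
\item[(ii)] If $\sigma(T)=\{1\}$ and $T-I\in\cS_p$, where $1\le p<\infty$, then \eqref{R} holds.
\end{itemize}
\end{theorem}

\noindent Part (ii) is a standard argument, in the spirit of \cite{Nev97,Nev01}. Taking $k=1$ in the last two theorems gives the exact range of validity of Esterle's theorem.

\begin{corollary}
Consider Kreiss operators $T$ on Hilbert space with $\sigma(T)=\{1\}$, and let $1\le\beta,p<\infty$.
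\begin{itemize}
\item[(i)] The bound $\|(e^{it}-T)^{-1}\|=O(|t|^{-\beta})$ implies \eqref{E} if and only if $\beta\le2$.
\item[(ii)] The condition $T-I\in\cS_p$ implies \eqref{E} if and only if $p=1$.
\end{itemize}
\end{corollary}

\subsection{Outline}
Section \ref{pre} recalls the variants of the Kreiss condition and introduces the contractions used in both constructions. Theorem \ref{A} is proved in Section \ref{secA} and Theorem \ref{B} in Section \ref{secB}. The proof of Theorem \ref{C}, in Section \ref{secC}, is independent of the preceding sections. Two open questions are stated in Section \ref{secQ}.

\section{Kreiss-type conditions and Volterra contractions}\label{pre}

\subsection{Kreiss-type conditions}
We use the following standard notions; see \cite{CTY,CCEL}.

\begin{definition}
An operator $T$ with $\sigma(T)\subset\overline\DD$ satisfies, with constant $K$,
\begin{itemize}
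\item[(i)] the \emph{uniform Kreiss condition} if $\|\sum_{n=0}^N\lambda^{-n-1}T^n\|\le K/(|\lambda|-1)$ for all $|\lambda|>1$ and $N\ge0$;
\item[(ii)] the \emph{strong Kreiss condition} if $\|(\lambda-T)^{-k}\|\le K/(|\lambda|-1)^k$ for all $|\lambda|>1$ and $k\ge1$;
\item[(iii)] the \emph{absolute Ces\`aro condition} if $\sum_{n=1}^N\|T^nx\|\le KN\|x\|$ for all $x$ and $N\ge1$.
\end{itemize}
\end{definition}

Each of (i) and (ii) implies the Kreiss condition with the same constant. The two inequalities in Theorem \ref{A}(ii) imply all three conditions with $K=1+\eps$. Indeed, by H\"older's inequality they remain true with $q$ replaced by $1$. The first is then (iii), and (i) follows from the identity
\begin{equation}\label{abel}
\sum_{n\ge0}\rho^{-n-1}b_n=(1-\rho^{-1})\sum_{N\ge0}\rho^{-N-1}\sum_{n=0}^Nb_n,\qquad\rho>1,
\end{equation}
applied to $b_n=\|T^nx\|$. The second gives $\|e^{zT}\|\le Ke^{|z|}$, and (ii) follows from
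\[
(\lambda-T)^{-k}=\frac{\omega^k}{(k-1)!}\int_0^\infty r^{k-1}e^{-|\lambda|r}e^{r\omega T}\,dr,\qquad\omega=|\lambda|/\lambda .
\]

\subsection{Volterra contractions}\label{volt}
The function
\[
\zeta(s)=-s-1/s
\]
maps the half-disc $\{|s|<1,\ \operatorname{Im}s>0\}$ conformally onto the upper half-plane $\C^+$. Let $\psi$ be its inverse, and put
\[
\phi_\theta=e^{i\theta\psi}\in H^\infty(\C^+),\qquad0<\theta\le1 .
\]
Then $|\phi_\theta|<1$ and $|\phi_\theta-1|\le\theta|\psi|\le\theta$ on $\C^+$. On the interval $\Delta=[\frac14,\frac12]$ the function $\zeta$ is real, and
\begin{equation}\label{zeta}
|\zeta(s)|\le5,\qquad\zeta'(s)\ge3,\qquad\phi_\theta(\zeta(s))=e^{i\theta s},\qquad|1-e^{i\theta s}|\ge\theta/8 .
\end{equation}
So $\phi_\theta$ is uniformly close to $1$, and it is unimodular on a boundary interval.

The transform $\hat f(z)=(2\pi)^{-1/2}\int_0^\infty f(x)e^{ixz}\,dx$ is unitary from $L^2(0,\infty)$ onto $H^2(\C^+)$. For $g\in H^\infty(\C^+)$, define $M_g$ on $L^2(0,\infty)$ by $\widehat{M_gf}=g\hat f$. The subspace $L^2(L,\infty)$ corresponds to $e^{iLz}H^2$, so it is invariant under every $M_g$. Hence compression of $M_g$ to $L^2(0,L)$ is a contractive homomorphism of $H^\infty$. Let $B_{\theta,L}$ be the compression of $M_{\phi_\theta}$. Singular values are denoted by $s_1\ge s_2\ge\cdots$.

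\begin{lemma}\label{Blem}
The operator $B_{\theta,L}-I$ is quasinilpotent, and $s_j(B_{\theta,L}-I)\le3\theta L/j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
We have $|z\psi(z)|=|\psi(z)^2+1|\le2$. Therefore $\phi_\theta-1=h/(1-iz)$ with $\|h\|_\infty\le3\theta$. The function $1/(1-iz)$ corresponds to convolution with $e^{-x}$. On $L^2(0,L)$ this is $V(I+V)^{-1}$, where $Vf(x)=\int_0^xf$. The operator $V$ is quasinilpotent and accretive, and $s_j(V)=2L/(\pi(2j-1))\le L/j$. Thus $B_{\theta,L}-I$ is the product of $V(I+V)^{-1}$, which is quasinilpotent with singular values at most $L/j$, and a commuting operator of norm at most $3\theta$.
\end{proof}

Throughout, $u$ denotes the unit vector $\mathbf 1_{(0,1)}\in L^2(0,\infty)$. Its transform $\hat u$ is a nonzero entire function. We shall also use that a compact direct sum of quasinilpotent operators is quasinilpotent, since it has no nonzero eigenvalue.

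\section{Counterexamples with small constants}\label{secA}

\subsection{A substitute for the logarithmic weight}
Fix $q\in[2,\infty)$. Let $\cA$ be the family of probability vectors $a=(a_n)_{n\ge0}$ consisting of the uniform distributions on $\{1,\dots,N\}$, $N\ge1$, and the Poisson distributions $a_n=e^{-r}r^n/n!$, $r>0$. Put $m(a)=(\sum_nn^qa_n)^{1/q}$. This quantity is bounded when $N$ or $r$ is bounded, so
\begin{equation}\label{diffuse}
\max_na_n\to0\qquad\text{as }m(a)\to\infty,\ a\in\cA .
\end{equation}

Fix $\theta\in(0,1]$ and let $S=M_{\phi_\theta}^*$ on $L^2(0,\infty)$. The reproducing kernels of $H^2$ give a total family of eigenvectors of the contraction $S$, with eigenvalues in $\DD$. Hence $S^n\to0$ strongly. For $a\in\cA$ define a seminorm on bounded operators by
\[
\|X\|_a=\sup_{\|x\|\le1}\Big(\sum_{n\ge0}a_n\|[X,S^n]x\|^q\Big)^{1/q}.
\]
Since $\|[X,S^n]\|\le n\|[X,S]\|$, we have
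\begin{equation}\label{triv}
\|X\|_a\le2\|X\|,\qquad\|X\|_a\le m(a)\|[X,S]\| .
\end{equation}

\begin{lemma}\label{finrank}
If $X$ has finite rank, then $\|X\|_a\to0$ as $m(a)\to\infty$.
\end{lemma}

\begin{proof}
It suffices to treat $X=\langle\cdot,v\rangle v'$ with unit vectors $v,v'$. For $\|x\|\le1$,
\[
\|[X,S^n]x\|\le|\langle S^nx,v\rangle|+\|S^nv'\| .
\]
Since $\|S^nv'\|\to0$, \eqref{diffuse} gives $\sum_na_n\|S^nv'\|^q\to0$. It remains to show that
\begin{equation}\label{weak}
\sup_{\|x\|\le1}\Big(\sum_na_n|\langle S^nx,v\rangle|^q\Big)^{1/q}\to0 .
\end{equation}
The left side is a seminorm in $v$ bounded by $\|v\|$, so it is enough to check \eqref{weak} on a total set.

Let $D=(I-S^*S)^{1/2}$. As $S^n\to0$ strongly, $\sum_n\|DS^nx\|^2=\|x\|^2$ for all $x$. In particular the vectors $v=S^{*j}Dy$, with $j\ge0$ and $\|y\|\le1$, form a total set. For such $v$ and $\|x\|\le1$, the sequence $\langle S^nx,v\rangle=\langle DS^{n+j}x,y\rangle$ has $\ell^2$-norm at most $1$, and hence $\ell^q$-norm at most $1$. The left side of \eqref{weak} is then at most $(\max_na_n)^{1/q}$, which tends to $0$.
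\end{proof}

\begin{lemma}\label{Ylem}
For every integer $\ell\ge1$ there is a self-adjoint finite rank operator $Y$, with range in $L^2(0,L)$ for some $L$, such that
\[
Yu=\ell u,\qquad\|[Y,S]\|\le\theta,\qquad\sup_{a\in\cA}\|Y\|_a\le3 .
\]
\end{lemma}

\begin{proof}
We begin with the usual construction of quasicentral approximate units \cite{AP,Arv}. Extend $u$ to an orthonormal basis $u=u_1,u_2,\dots$ consisting of functions of bounded support. Let $E_n$ be the projection onto the span of $u_1,\dots,u_n$. The finite rank operators $[E_n,S]$ are uniformly bounded and tend to $0$ strongly. They therefore tend to $0$ weakly in the Banach space of compact operators. By Mazur's theorem, there are convex combinations $P$ of the $E_n$ with $\|[P,S]\|$ arbitrarily small. Each such $P$ is a positive finite rank contraction with $Pu=u$.

Set $R_0=1$. Given $R_{j-1}$, choose such a combination $P_j$ with
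\[
\|[P_j,S]\|\le2^{-j}\theta/R_{j-1}.
\]
Then use Lemma \ref{finrank} to choose $R_j>R_{j-1}$ such that $\|P_j\|_a\le2^{-j}$ whenever $m(a)>R_j$. By \eqref{triv}, the same bound holds when $m(a)\le R_{j-1}$.

For a given $a\in\cA$, at most one index $j$ satisfies $R_{j-1}<m(a)\le R_j$, and for that index $\|P_j\|_a\le2$. Hence $\sum_j\|P_j\|_a\le3$, and $Y=P_1+\dots+P_\ell$ has the required properties.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{A}]
For $\nu\ge1$ put $\theta_\nu=1/\nu$, $c_\nu=\eps/(3\nu)$ and $S_\nu=M_{\phi_{\theta_\nu}}^*$. Let $b>0$ be the norm of $\hat u$ in $L^2(\zeta(\Delta))$. Choose an integer $\ell_\nu$ with
\begin{equation}\label{ell}
c_\nu\ell_\nu\,b\,(\theta_\nu/8)^\nu>\nu .
\end{equation}
Let $Y_\nu$ be given by Lemma \ref{Ylem} for $\theta_\nu$ and $\ell_\nu$, and define
\[
X_\nu=\begin{bmatrix}S_\nu&c_\nu[Y_\nu,S_\nu]\\0&S_\nu\end{bmatrix}
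\quad\text{on }L^2(0,\infty)\oplus L^2(0,\infty).
\]
For every polynomial $g$,
\[
g(X_\nu)=\begin{bmatrix}g(S_\nu)&c_\nu[Y_\nu,g(S_\nu)]\\0&g(S_\nu)\end{bmatrix}.
\]
Consequently $\|X_\nu-I\|\le(1+\eps)/\nu$, and Minkowski's inequality gives
\begin{equation}\label{avg}
\Big(\sum_na_n\|X_\nu^nx\|^q\Big)^{1/q}\le(1+3c_\nu)\|x\|\le(1+\eps)\|x\|,\qquad a\in\cA .
\end{equation}

Next let $0\le k\le\nu$ and $g_n(z)=z^n(1-z)^k$. Since $Y_\nu$ has finite rank and $S_\nu^n\to0$ strongly, we have $\|g_n(S_\nu)Y_\nu\|\to0$ as $n\to\infty$. On the other hand, taking adjoints and using \eqref{zeta},
\[
\|Y_\nu g_n(S_\nu)\|\ge\|g_n(S_\nu^*)Y_\nu u\|
=\ell_\nu\big\|\phi_{\theta_\nu}^n(1-\phi_{\theta_\nu})^k\hat u\big\|_{L^2(\mathbb R)}
\ge\ell_\nu\,b\,(\theta_\nu/8)^k
\]
for every $n$. By \eqref{ell}, there are integers $n_1<n_2<\cdots$ such that
\begin{equation}\label{big}
\|X_\nu^n(I-X_\nu)^k\|>\nu,\qquad n\ge n_\nu,\quad0\le k\le\nu .
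\end{equation}

We now truncate. The space $L^2(0,L)$ is invariant under $S_\nu$, and the restriction is $B_{\theta_\nu,L}^*$. For large $L$ this space also contains the range of $Y_\nu$, and then $H_L=L^2(0,L)\oplus L^2(0,L)$ is invariant under $X_\nu$. The spaces $H_L$ increase and have dense union. We can therefore choose $L_\nu$ so that the restriction $T_\nu$ of $X_\nu$ to $H_{L_\nu}$ satisfies the finitely many inequalities \eqref{big} with $n_\nu\le n\le n_{\nu+1}$. Set
\[
T=\bigoplus_{\nu\ge1}T_\nu .
\]

Each $T_\nu-I$ is upper triangular with a finite rank corner, and its diagonal entries are compact and quasinilpotent by Lemma \ref{Blem}. So $T_\nu-I$ is compact and quasinilpotent. Since $\|T_\nu-I\|\to0$, we obtain (i).

For $x=(x_\nu)$, the triangle inequality with exponent $q/2\ge1$ and \eqref{avg} give
\[
\Big(\sum_na_n\|T^nx\|^q\Big)^{2/q}\le\sum_\nu\Big(\sum_na_n\|T_\nu^nx_\nu\|^q\Big)^{2/q}\le(1+\eps)^2\|x\|^2,
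\]
which is (ii). Finally, $\|T^n(I-T)^k\|>\nu$ whenever $\nu\ge k$ and $n_\nu\le n\le n_{\nu+1}$. This proves (iii).
\end{proof}

\begin{remark}
The only properties of $\cA$ that we used are \eqref{diffuse} and the finiteness of $m(a)$. Any other family of averages with these two properties can be added to (ii). Also, if $f\not\equiv0$ is holomorphic in a disc centred at $1$, then $f(T)$ is $(I-T)^k$ times an invertible operator, for some $k$. Hence $\|T^nf(T)\|\to\infty$ for every such $f$.
\end{remark}

\section{Counterexamples in Schatten classes}\label{secB}

The growth obtained in Section \ref{secA} is slow. For sharp rates we renorm $B_{\theta,L}$ by means of a scalar weighted shift. Fix $0<\alpha<1$, $0<\theta\le1$ and an integer $N$ such that
\[
L:=N\theta\ge1 .
\]
In this section, implied constants may depend on $\alpha$, $k$ and $p$, but not on $\theta$ or $N$.

\subsection{A weighted shift}
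For $j\in\Z$ put
\[
\langle j\rangle=1+\theta|j|,\qquad w_j=\frac{\langle j\rangle^\alpha}{\langle j-N\rangle^\alpha}.
\]
Let $(Ux)_j=x_{j-1}$ on $\ell^2(\Z)$, equipped with the norm $\|x\|_w^2=\sum_j|x_j|^2w_j$. Weights of this kind underlie the examples of almost linear growth in \cite{BM,STW}. From $\langle j+n\rangle\le\langle j\rangle\langle n\rangle$ and $\langle N\rangle=1+L$ we get
\begin{equation}\label{w}
w_j^{\pm1}\le2L,\qquad w_j\le L^{-\alpha}\langle j\rangle^{2},\qquad w_j^{-1}\le L^{-\alpha}\langle j-N\rangle^{2},\qquad\|U^n\|\le\langle n\rangle .
\end{equation}

\begin{lemma}\label{Ulem}
$U$ satisfies the uniform Kreiss condition with constant $K_\alpha=12/(1-\alpha)$.
\end{lemma}

\begin{proof}
We use the familiar fact that a quotient of two $A_1$ weights is an $A_2$ weight. Put $v_j=\langle j\rangle^{-\alpha}$ and $A=4/(1-\alpha)$. Let $\Gamma$ be an interval of $\ell$ integers, and let $R=\max_{j\in\Gamma}|j|$. If $R\ge2\ell$, then $v_j\le2\min_\Gamma v$ on $\Gamma$. If $R<2\ell$, then, because $\theta\le1$,
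\[
\sum_{j\in\Gamma}\frac{v_j}{\min_\Gamma v}\le\sum_{|j|\le R}\Big(\frac{1+R}{1+|j|}\Big)^\alpha\le\frac{2(1+R)}{1-\alpha}\le A\ell .
\]
In both cases $\sum_\Gamma v\le A\ell\min_\Gamma v$. The same holds for $v'_j=v_{j-N}$. Since $w=v'/v$,
\begin{equation}\label{A2}
\sum_\Gamma w\,\sum_\Gamma w^{-1}\le\frac{\sum_\Gamma v'}{\min_\Gamma v}\cdot\frac{\sum_\Gamma v}{\min_\Gamma v'}\le A^2\ell^2 .
\end{equation}

Partition $\Z$ into intervals $\Gamma$ of length $\ell$, and let $\Gamma'$ be the union of $\Gamma$ and the preceding interval. By the Cauchy--Schwarz inequality and \eqref{A2} for $\Gamma'$,
\[
\sum_{j\in\Gamma}w_j\Big|\sum_{n=0}^{\ell-1}x_{j-n}\Big|^2\le4A^2\ell^2\sum_{j\in\Gamma'}|x_j|^2w_j .
\]
Summing over $\Gamma$ gives $\|\sum_{n=0}^{\ell-1}U^n\|\le3A\ell=K_\alpha\ell$. By \eqref{abel}, it follows that $\|\sum_{n\ge0}|\lambda|^{-n-1}U^n\|\le K_\alpha/(|\lambda|-1)$. This matrix dominates, entry by entry, every partial sum of $\sum\lambda^{-n-1}U^n$.
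\end{proof}

\subsection{Passing to one-point spectrum}
The functions $e_j(s)=(\theta/2\pi)^{1/2}e^{ij\theta s}$ form an orthonormal basis of $L^2(0,2\pi/\theta)$. Write $F_j=\langle F,e_j\rangle$. Integration by parts gives
\begin{equation}\label{coef}
|F_j|\lesssim\|F\|_{C^3}\,\theta^{1/2}\langle j\rangle^{-3},\qquad F\in C_c^\infty(0,1).
\end{equation}
Note also that $\theta\sum_j\langle j\rangle^{-2}\lesssim1$.

Fix a smooth function $\chi\not\equiv0$, supported in $\Delta$, with $0\le\chi\le1$. For $f\in L^2(0,\infty)$ let $Jf$ be the coefficient sequence of the function $\chi(s)\hat f(\zeta(s))$. By \eqref{zeta}, $J$ is bounded into $\ell^2(\Z)$ and
\[
JM_{\phi_\theta}=UJ .
\]
Define an equivalent Hilbert norm on $L^2(0,\infty)$ by
\[
\|f\|_\#^2=\|Jf\|_w^2+L^{-2}\|f\|^2 .
\]
Let $\|\cdot\|_*$ be the corresponding quotient norm on $L^2(0,\infty)/L^2(L,\infty)$, and let $T_{\theta,N}$ be the operator induced on this Hilbert space by $M_{\phi_\theta}$. Identifying the quotient with $L^2(0,L)$, we see that $T_{\theta,N}$ is $B_{\theta,L}$ in a different norm. In particular $\sigma(T_{\theta,N})=\{1\}$. For every polynomial $g$,
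\begin{equation}\label{dom}
\|g(T_{\theta,N})\|\le\max\Big\{\|g(U)\|,\ \sup_{\DD}|g|\Big\}.
\end{equation}
Hence $T_{\theta,N}$ satisfies the uniform Kreiss condition with constant $K_\alpha$.

\begin{lemma}\label{Sp}
For $1<p<\infty$ we have $\|T_{\theta,N}-I\|_{\cS_p}^p\lesssim\theta^pL$.
\end{lemma}

\begin{proof}
We first bound the operator norm. Fix $\chi_1\in C_c^\infty(0,1)$ equal to $1$ on $\Delta$, and let $h(s)=\chi_1(s)(e^{i\theta s}-1)$. Then $\|h\|_{C^3}\lesssim\theta$. On functions supported in $\Delta$, multiplication by $h$ agrees with multiplication by $e^{i\theta s}-1$. Therefore
\[
(U-I)Jf=(\theta/2\pi)^{1/2}\sum_{n\in\Z}h_nU^nJf .
\]
By \eqref{w} and \eqref{coef},
\[
\|(U-I)Jf\|_w\lesssim\theta^2\sum_n\langle n\rangle^{-2}\,\|Jf\|_w\lesssim\theta\|Jf\|_w .
\]
Together with $|\phi_\theta-1|\le\theta$, this gives $\|T_{\theta,N}-I\|\lesssim\theta$.

Next we compare norms on $L^2(0,L)$. Clearly $\|f\|_*\ge L^{-1}\|f\|$. Let $d=\lceil40L\rceil$, and let $E\subset L^2(0,L)$ be the orthogonal complement of the polynomials of degree less than $d$. For $f\in E$ and real $\xi$ with $|\xi|\le5$, Taylor's formula for $e^{ix\xi}$ gives
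\[
|\hat f(\xi)|\le\sqrt L\,\frac{(5L)^d}{d!}\|f\|\le\sqrt L\Big(\frac{5eL}{d}\Big)^d\|f\|\le\sqrt L\,e^{-40L}\|f\| .
\]
By \eqref{zeta} and \eqref{w}, $\|Jf\|_w\le\sqrt2\,Le^{-40L}\|f\|\le L^{-1}\|f\|$. Thus $\|f\|_*\le2L^{-1}\|f\|$ on $E$.

Put $Q=B_{\theta,L}-I$. By Lemma \ref{Blem}, for each $j\ge1$ there is a subspace of codimension at most $j-1$ on which $\|Qf\|\le3\theta L\|f\|/j$. Its intersection with $Q^{-1}E$ has codimension at most $j-1+d$, and on this intersection
\[
\|Qf\|_*\le2L^{-1}\|Qf\|\le\frac{6\theta L}{j}\|f\|_* .
\]
By the minimax principle, $s_{j+d}(T_{\theta,N}-I)\le6\theta L/j$. We use the operator norm for the first $2d$ singular values and this bound for the others. The result is
\[
\|T_{\theta,N}-I\|_{\cS_p}^p\lesssim d\,\theta^p+\sum_{j>d}(\theta L/j)^p\lesssim\theta^pL .\qedhere
\]
\end{proof}

\begin{lemma}\label{low}
For each $k\ge0$ there is $L_0$, independent of $\theta$ and $N$, such that
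\[
\|T_{\theta,N}^N(I-T_{\theta,N})^k\|\gtrsim\theta^kL^\alpha\qquad\text{whenever }L\ge L_0 .
\]
\end{lemma}

\begin{proof}
By \eqref{w} and \eqref{coef}, $\|Ju\|_w^2\lesssim L^{-\alpha}\theta\sum_j\langle j\rangle^{-4}\lesssim L^{-\alpha}$. Hence
\begin{equation}\label{start}
\|u\|_*\le\|u\|_\#\lesssim L^{-\alpha/2}.
\end{equation}
Let $v=M_{\phi_\theta}^N(I-M_{\phi_\theta})^ku$, so that $\|v\|\le\theta^k$. We bound $\|v\|_*$ from below by means of a functional that almost annihilates $L^2(L,\infty)$. Put
\[
F(s)=\theta^{-k}(1-e^{i\theta s})^k\chi(s)\hat u(\zeta(s)),\qquad
\Lambda(f)=\int_\Delta\chi(s)\hat f(\zeta(s))e^{-iLs}\,\overline{F(s)}\,ds .
\]
Then $\|F\|_{C^3}\lesssim1$, and $\|F\|_{L^2}\gtrsim1$ by \eqref{zeta}. Since $N\theta=L$,
\begin{equation}\label{L1}
\Lambda(v)=\theta^k\|F\|_{L^2}^2\gtrsim\theta^k .
\end{equation}
Parseval's identity gives $\Lambda(f)=\sum_j(Jf)_j\overline{F_{j-N}}$. So, by \eqref{w} and \eqref{coef},
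\begin{equation}\label{L2}
|\Lambda(f)|\le\|Jf\|_w\Big(\sum_j|F_{j-N}|^2w_j^{-1}\Big)^{1/2}\lesssim L^{-\alpha/2}\|f\|_\# .
\end{equation}

If $g\in L^2(L,\infty)$ has bounded support, then
\[
\Lambda(g)=\frac1{\sqrt{2\pi}}\int_L^\infty g(x)\int_\Delta\chi(s)\overline{F(s)}\,e^{ix\Phi_x(s)}\,ds\,dx,
\qquad\Phi_x(s)=\zeta(s)-\frac Lx\,s .
\]
For $x\ge L$ we have $\Phi_x'\ge2$ on $\Delta$, and the higher derivatives of $\Phi_x$ do not depend on $x$ or $L$. Two integrations by parts show that the inner integral is $O(x^{-2})$. By the Cauchy--Schwarz inequality and density,
\begin{equation}\label{L3}
|\Lambda(g)|\lesssim L^{-3/2}\|g\|,\qquad g\in L^2(L,\infty).
\end{equation}

For any such $g$ we have $\|g\|\le\|v+g\|+\|v\|\le L\|v+g\|_\#+\theta^k$. Combining \eqref{L1}--\eqref{L3},
\[
\theta^k\lesssim|\Lambda(v+g)|+|\Lambda(g)|\lesssim\big(L^{-\alpha/2}+L^{-1/2}\big)\|v+g\|_\#+L^{-3/2}\theta^k .
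\]
For large $L$ the last term can be absorbed into the left side. Taking the infimum over $g$ gives $\|v\|_*\gtrsim\theta^kL^{\alpha/2}$. The lemma now follows from \eqref{start}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose $\alpha\in(0,1)$ with $1-\alpha<\eps$. For $\nu\ge4$ put
\[
\theta_\nu=2^{-\nu},\qquad N_\nu=\lceil2^{\nu(p+1)}/\nu^2\rceil,\qquad L_\nu=N_\nu\theta_\nu .
\]
Then $L_\nu\ge1$ and $L_\nu\asymp2^{\nu p}/\nu^2$. The operator $T=\bigoplus_{\nu\ge4}T_{\theta_\nu,N_\nu}$ satisfies the uniform Kreiss condition with constant $K_\alpha$. By Lemma \ref{Sp},
\[
\|T-I\|_{\cS_p}^p\lesssim\sum_\nu\nu^{-2}<\infty .
\]
In particular $T-I$ is compact, so $\sigma(T)=\{1\}$. Condition \eqref{R} follows from Theorem \ref{C}(ii). Finally, for fixed $k$ and $\nu\to\infty$, Lemma \ref{low} gives
\[
\|T^{N_\nu}(I-T)^k\|\gtrsim2^{\nu(\alpha p-k)}\nu^{-2}=N_\nu^{\frac{\alpha p-k}{p+1}+o(1)} .
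\]
Since $\frac{\alpha p-k}{p+1}>\frac{p-k}{p+1}-\eps$, the proof is complete.
\end{proof}

\begin{remark}\label{smallK}
Let $\alpha<1/2$. Interpolation between the constant weight and the weight with exponent $1/2$ shows that $K_\alpha$ may be replaced by $24^{2\alpha}$ in Lemma \ref{Ulem}. By \eqref{dom}, the same constant serves for $T$. Taking $\alpha$ small and $p>1/\alpha$, we get operators with one-point spectrum and Kreiss constant arbitrarily close to $1$ for which $\|T^n(I-T)\|$ exceeds a positive power of $n$ along a subsequence.
\end{remark}

\section{Proof of Theorem \ref{C}}\label{secC}

Let $T$ be an operator on a Hilbert space with Kreiss constant $K$. For an integer $m\ge1$ put $G_m=(I+m(I-T))^{-1}$. Then
\begin{equation}\label{G}
\|G_m\|\le K,\qquad I-G_m=m(I-T)G_m .
\end{equation}
The next lemma is the localized form of Arnold's estimate \cite{ArnGap} mentioned in the introduction. We prove it at the end of the section.

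\begin{lemma}\label{gap}
There are $\gamma\in(0,1)$ and $C>0$, depending only on $K$, such that $\|T^NG_m^4\|\le C(N/m)^{1-\gamma}$ for all $N\ge3m$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{C}]
\underline{Proof of part (i).}
We first recall the proof of \eqref{Nev}. Put $\beta=p+1$, $t_0=n^{-1/\beta}$ and $c=\frac12\min\{M^{-1},\pi^{-\beta}\}$. By \eqref{R} and the Neumann series, $(z-T)^{-1}$ exists and has norm at most $2M|t|^{-\beta}$ whenever $|z-e^{it}|\le c|t|^\beta$ and $0<|t|\le\pi$. Consider the contour formed by the two arcs
\[
(1+c/n)e^{it},\quad|t|\le t_0,\qquad\text{and}\qquad(1-c|t|^\beta)e^{it},\quad t_0\le|t|\le\pi,
\]
and the two radial segments joining them. It surrounds $\sigma(T)$, and the resolvent is $O(n)$ on it. Cauchy's formula gives
\[
\|T^n(I-T)^k\|\lesssim nt_0^{k+1}+n\int_0^\infty e^{-cnt^\beta}t^k\,dt\lesssim n^{1-\frac{k+1}{\beta}},
\]
which is \eqref{Nev}.

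Now write $I=G_m^{k+4}+(I-G_m)(I+G_m+\dots+G_m^{k+3})$ and multiply by $T^n(I-T)^k$. By \eqref{G},
\[
\|T^n(I-T)^k\|\lesssim m^{-k}\|T^nG_m^4\|+m\|T^n(I-T)^{k+1}\| .
\]
Choose $0<\delta<1/(p+1)$ with $(k+2)\delta\le\gamma p/(p+1)$, and take $m=\lceil n^{1/(p+1)-\delta}\rceil$. For large $n$ we have $n\ge3m$, so Lemma \ref{gap} and \eqref{Nev} yield
\[
\|T^n(I-T)^k\|\lesssim n^{\frac{p-k}{p+1}}\Big(n^{(k+1)\delta-\frac{\gamma p}{p+1}}+n^{-\delta}\Big)\lesssim n^{\frac{p-k}{p+1}-\delta}.
\]

\noindent\underline{Proof of part (ii).}
We use Carleman's inequality in the following form (\cite[Section XI.9]{DS}; see also \cite{Ban}). For $1\le p<\infty$ there is $C_p$ such that every quasinilpotent $Q\in\cS_p$ satisfies
\[
\|(I-Q)^{-1}\|\le\exp\big(C_p(1+\|Q\|_{\cS_p}^p)\big).
\]
Applied to $Q=(T-I)/(z-1)$, it gives $\|(z-T)^{-1}\|\le\exp(C|z-1|^{-p})$ for $0<|z-1|\le1$.

It suffices to prove \eqref{R} for $0<|t|\le1/2$. Put $d=|t|/8$, $\eta=|t|^p$ and $z_0=(1+d)e^{it}$. Let $\mu(r)$ be the maximum of $\|(z-T)^{-1}\|$ on the circle $|z-z_0|=r$. On the disc $|z-z_0|\le2d$ we have $|t|/3\le|z-1|\le1$, so $\mu(2d)\le\exp(C'/\eta)$. The Kreiss condition gives $\mu((1-\eta)d)\le K/(d\eta)$.

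Apply the three circles theorem to the radii $(1-\eta)d<d<2d$. The outer circle receives the exponent
\[
\frac{\log(1/(1-\eta))}{\log(2/(1-\eta))}\le3\eta .
\]
Since $K/(d\eta)\ge1$, we conclude that
\[
\|(e^{it}-T)^{-1}\|\le\mu(d)\le\frac{K}{d\eta}\,e^{3C'}\lesssim|t|^{-1-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{gap}]
We combine the Parseval argument of \cite{BM,CCEL} with a self-improvement step, as in \cite{ArnGap}. Put $\kappa=(2eK)^2$. Fix a vector $y$ and $\eta>0$, and let $w_j=\|T^jy\|^2+\eta$. We claim that, for all $n\ge1$ and $a_0,\dots,a_{2n-1}\ge0$,
\begin{equation}\label{hardy}
\sum_{j<2n}(a_0+\dots+a_j)^2w_j\le\kappa n^2\sum_{j<2n}a_j^2w_j .
\end{equation}
For the constant part $\eta$ of the weight, this follows from the Cauchy--Schwarz inequality. For the other part, note that for $j<2n$ the $j$th Taylor coefficient of
\[
(I-zT)^{-1}\sum_{l<2n}a_lz^lT^ly
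\]
is $(a_0+\dots+a_j)T^jy$. On the circle $|z|=1-1/(2n)$ we have $\|(I-zT)^{-1}\|\le2nK$, and $|z|^j\ge1/e$ for $j<2n$. Parseval's identity on this circle proves the claim.

Let $D(n)=\sum_{j<n}w_j^{-1}$ and $\Sigma(n)=\sum_{n\le j<2n}w_j$. Take $a_j=w_j^{-1}$ for $j<n$, and $a_j=0$ otherwise, in \eqref{hardy}. This gives $\Sigma(n)D(n)\le\kappa n^2$. By the Cauchy--Schwarz inequality,
\[
D(2n)-D(n)\ge n^2/\Sigma(n)\ge D(n)/\kappa .
\]
Define $\gamma\in(0,1)$ by $2^\gamma=1+1/\kappa$. Iterating, we find $D(n)\ge\frac12(n/m)^\gamma D(m)$ for $n\ge m$. Also $D(m)\ge m/\max_{j<m}w_j$. We insert these bounds in $\Sigma(n)\le\kappa n^2/D(n)$ and let $\eta\to0$, to obtain
\begin{equation}\label{orbit}
\sum_{n\le j<2n}\|T^jy\|^2\le2\kappa\,n\,(n/m)^{1-\gamma}\max_{j<m}\|T^jy\|^2,\qquad n\ge m .
\end{equation}

For $j<m$, Cauchy's formula on the circle $|z|=1+1/(2m)$ gives
\[
\|T^jG_m^2\|\lesssim Km\int\frac{|dz|}{|1+m(1-z)|^2}\lesssim K .
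\]
So the maximum in \eqref{orbit} is $O(K^2)$ when $y=G_m^2x$ and $\|x\|=1$. The same estimates hold for $T^*$.

Given $N\ge3m$, put $n=\lfloor N/3\rfloor$ and $n'=N-2n+1$, so that $m\le n<n'\le n+3$. If $n\le j<2n$, then $n'\le N-j<2n'$. Hence, for unit vectors $x$ and $x'$,
\[
|\langle T^NG_m^4x,x'\rangle|\le\frac1n\sum_{n\le j<2n}\|T^jG_m^2x\|\,\|T^{*(N-j)}G_m^{*2}x'\|\le C(N/m)^{1-\gamma},
\]
by the Cauchy--Schwarz inequality and \eqref{orbit} for $T$ and $T^*$.
\end{proof}

\section{Open Questions}\label{secQ}

Theorem \ref{A} gives divergence along all integers, while Theorem \ref{B} attains the optimal exponent only along a sparse sequence.

\begin{question}
Can the upper limit in Theorem \ref{B} be replaced by a limit?
\end{question}

For $K>1$, let $p(K)$ be the infimum of those $p\ge1$ for which \eqref{E} fails for some Hilbert space operator with $\sigma(T)=\{1\}$, $T-I\in\cS_p$ and Kreiss constant at most $K$. By Remark \ref{smallK}, $p(K)$ is finite. In the proof of Theorem \ref{C} one may take $\delta=\gamma/6$ when $k=1$ and $1\le p\le2$, so $p(K)>1$. By Theorem \ref{B}, $p(K)\to1$ as $K\to\infty$.

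\begin{question}
What is the value of $p(K)$?
\end{question}

\end{document}
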